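\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\title{Superfair matrix products along normal sequences:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathrm{A}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}
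\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PSPACE}{\textsc{PSPACE}}

\begin{document}
\maketitle

\begin{abstract}
An infinite sequence $X$ over a finite alphabet $\A$ is normal if each word $w$ occurs in it with frequency $|\A|^{-|w|}$. Bienvenu, Cifuentes and Gimbert (2026) proved that if $X$ is normal, $(\M_a)_{a\in\A}$ is a superfair family of non-negative matrices and $\vv$ is a non-negative vector, then $\norm{\vv\M_{X[1]}\cdots\M_{X[n]}}$ converges exponentially fast. In particular, the expected capital of a probabilistic finite-state gambler converges on every normal sequence. We give an elementary proof of this theorem, in full generality, in less than two pages. It follows the square root of the increments of the capital, needs no case distinction, and uses nothing deeper than H\"older's inequality. We also recover the three possible behaviours of the product, and show that polynomial space suffices to tell them apart.
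\end{abstract}

\section{Introduction}

\subsection{Betting against normal sequences}

Let $\A$ be a finite alphabet. Following Borel~\cite{Borel}, an infinite sequence $X$ over $\A$ is called \emph{normal} if, for every word $w$, the proportion of positions $i\leq k$ at which an occurrence of $w$ starts tends to $|\A|^{-|w|}$ as $k\to\infty$. This condition has an interpretation in terms of gambling. A player reads $X$ from left to right and bets, at fair odds, on each letter before it is revealed. The player \emph{succeeds} if the resulting capital is unbounded.

\begin{theorem}[Schnorr-Stimm~\cite{SS}]\label{thm:ss}
The normal sequences are exactly those on which no deterministic finite-state gambler succeeds.
\end{theorem}

Gamblers who may toss coins were studied by Buss and Minnes~\cite{BM} in the setting of computable strategies. For finite automata, the work of L\'echine, Seiller and Simonsen~\cite{LSS} (on selectors with rational probabilities) and of Bienvenu, Gimbert and Pulari~\cite{BGP} (in general) shows that a probabilistic gambler succeeds on a given normal sequence with probability zero. A related result on the error rate of probabilistic and quantum predictors appears in~\cite{CFBM}.

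These results do not control the \emph{expected} capital, which could be driven up by rare runs of the automaton. Bienvenu, Cifuentes and Gimbert~\cite{BCG} ruled this out through a convergence theorem for products of non-negative matrices (Theorem~\ref{thm:main} below). Their proof is, to our knowledge, the only one so far. It first treats irreducible families, by analysing an automaton of supports, constructing ``pseudo-mixing'' words, and applying Birkhoff's contraction theorem for the Hilbert metric. It then splits into three cases, using the ergodic theorem for Markov chains and the inequalities of Azuma and Kolmogorov. An induction on strongly connected components finally removes irreducibility.

In this paper we prove the same theorem without any of these steps. The whole argument is contained in Sections~\ref{sec:tools} and~\ref{sec:main}, and it relies on no result from the papers above.

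\subsection{Notation and main theorem}

We mostly keep the notation of~\cite{BCG}, and put $q=|\A|$. The sets of words and of infinite sequences are $\A^*$ and $\A^\omega$, and $X[i\ldots j]$ is the word $X[i]\cdots X[j]$. For a real function $g$ on $\A^*$, its average over the words of length $n$ is written
\[
\E_n\, g(w)=q^{-n}\sum_{|w|=n}g(w).
\]

Matrices are real and of size $m\times m$. The symbols $\vv,\s,\x$ stand for row vectors, and $\e_1,\ldots,\e_m$ is the canonical basis of rows. The symbols $\y,\z$ stand for column vectors, and $\one$ is the column of ones. The norm of a row or column is the sum of the absolute values of its coordinates, and inequalities between vectors are coordinatewise. Thus $\norm{\vv}=\vv\one$ when $\vv\geq\zero$. Given matrices $(\M_a)_{a\in\A}$ and a word $w=a_1\cdots a_k$, we set $\M_w=\M_{a_1}\cdots\M_{a_k}$, the empty product being the identity.

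\begin{definition}[\cite{BCG}]
A family $(\M_a)_{a\in\A}$ of non-negative matrices is \emph{superfair} if
\[
\frac1q\sum_{a\in\A}\norm{\vv\M_a}\leq\norm{\vv}\qquad\text{for all }\vv\geq\zero.
\]
\end{definition}

Here is the statement we prove.

\begin{theorem}[{\cite[Theorem 6]{BCG}}]\label{thm:main}
For each superfair family $(\M_a)_{a\in\A}$ there is an $\alpha>0$ with the following property. For every normal $X\in\A^\omega$ and every $\vv\geq\zero$, there is a real number $\ell$ such that
\[
\norm{\vv\M_{X[1\ldots n]}}=\ell+O(e^{-\alpha n}).
\]
\end{theorem}

The implied constant may depend on $X$ and $\vv$.

\subsection{Application to probabilistic betting automata}

We recall from~\cite{BCG} how the theorem applies to gambling. A \emph{probabilistic betting automaton} has states $1,\ldots,m$, and starts in state $1$ with capital $1$. When it reads the letter $a$ in state $i$, its capital is multiplied by a factor $\gamma(i,a)\geq0$, and it moves to state $j$ with probability $\delta(i,a,j)$. The factors must satisfy $\sum_a\gamma(i,a)=q$ for each $i$.

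\begin{corollary}[\cite{BCG}]
For $X\in\A^\omega$, the following are equivalent:
\begin{enumerate}
\item $X$ is normal.
\item $\norm{\vv\M_{X[1\ldots n]}}$ converges exponentially fast for every superfair family and every $\vv\geq\zero$.
\item The expected capital of every probabilistic betting automaton is bounded along $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $1\Rightarrow2$, and Theorem~\ref{thm:ss} gives $3\Rightarrow1$. For $2\Rightarrow3$, put $\M_a(i,j)=\gamma(i,a)\delta(i,a,j)$. Row $i$ of $\M_a$ sums to $\gamma(i,a)$, so the family is superfair. Expanding $\e_1\M_{X[1\ldots n]}\one$ yields one term for each run of length $n$, equal to its probability times its final capital. Hence the expected capital is $\norm{\e_1\M_{X[1\ldots n]}}$.
\end{proof}

\subsection{Overview of the proof}

When the letter $b$ is read after the word $w$, the capital changes by
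\[
\norm{\vv\M_{wb}}-\norm{\vv\M_w}=\vv\M_w\y_b,\qquad\text{where }\y_b=\M_b\one-\one.
\]
So it is enough to show that $\M_{X[1\ldots n]}\y_b$ decays exponentially. Whereas~\cite{BCG} follows the direction of the row $\vv\M_w$, we follow the column $\M_w\y_b$.

The average size of this column need not tend to zero. For instance, with $q=2$, $m=1$, $\M_0=(3/2)$ and $\M_1=(1/2)$, we have $\E_n\norm{\M_w\y_b}=1/2$ for all $n$. But the average of its \emph{square root} always tends to zero, by a general fact about non-negative supermartingales (Lemma~\ref{lem:increments}). The columns with this decay property form an invariant subspace. On this subspace the operator norm is submultiplicative, and this turns decay on average into exponential decay along every normal sequence (Proposition~\ref{prop:decay}).

Each ingredient has a history. Taking square roots of a martingale goes back to Kakutani~\cite{Kakutani}, and Lemma~\ref{lem:increments} could also be derived from Doob's convergence theorem. The principle that decay of a random matrix product forces exponential decay is familiar from the stability theory of linear stochastic systems; see Bougerol~\cite{Bougerol} and, for fractional moments, Fang, Loparo and Feng~\cite{FLF} and Loparo and Fang~\cite{LF}. Cutting $X$ into blocks is also the last step in~\cite{BCG}, and averaging over the offsets of the blocks is a standard device in subadditive ergodic theory. Finally, the vectors $\M_w\y_b$ appear, up to sign, in the decision procedure of~\cite[Section 3.7.3]{BCG}. Our contribution is to see that these vectors, together with the square root, give the convergence theorem itself.

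\section{Two tools from probability and linear algebra}\label{sec:tools}

\subsection{Increments of supermartingales}

A function $D:\A^*\to[0,\infty)$ is a \emph{supermartingale} if $\sum_{a\in\A}D(wa)\leq qD(w)$ for all $w$.

\begin{lemma}\label{lem:increments}
For every supermartingale $D:\A^*\to[0,\infty)$ and every letter $b$,
\[
\E_n\sqrt{|D(wb)-D(w)|}\longrightarrow0\qquad\text{as }n\to\infty.
\]
\end{lemma}

\begin{proof}
Put $f=\sqrt D$ and $r(w)=f(w)-\frac1q\sum_af(wa)$. Since the square root is concave and increasing, $r\geq0$. Hence the numbers $\mu_n=\E_nf(w)\geq 0$ are non-increasing, and $\E_nr(w)=\mu_n-\mu_{n+1}$ tends to $0$.

Expanding the squares and using $\sum_af(wa)^2\leq qf(w)^2$, we get
\[
\big(f(wb)-f(w)\big)^2\leq\sum_a\big(f(wa)-f(w)\big)^2\leq 2qf(w)^2-2f(w)\sum_af(wa)=2qf(w)\,r(w).
\]
Also $f(wb)\leq qf(w)$ because $r(w)\geq0$, so $\big(f(wb)+f(w)\big)^2\leq\big(2qf(w)\big)^2$. Multiplying the two bounds gives
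\[
\big(D(wb)-D(w)\big)^2\leq\big(2qf(w)\big)^3\,r(w).
\]
Take fourth roots and apply H\"older's inequality with exponents $4/3$ and $4$:
\[
\E_n\sqrt{|D(wb)-D(w)|}\leq(2q\mu_n)^{3/4}(\mu_n-\mu_{n+1})^{1/4}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{From decay on average to decay along normal sequences}

In this subsection, $(\M_a)_{a\in\A}$ may be any family of real matrices. Let $V$ be the set of columns $\y$ such that
\[
\E_n\sqrt{\norm{\M_w\y}}\longrightarrow0\qquad\text{as }n\to\infty.
\]
Since $\sqrt{s+t}\leq\sqrt s+\sqrt t$, the set $V$ is a linear subspace. It is invariant under each $\M_a$, because $\E_n\sqrt{\norm{\M_w\M_a\y}}\leq q\,\E_{n+1}\sqrt{\norm{\M_w\y}}$.

\begin{proposition}\label{prop:decay}
There is an $\alpha>0$ such that $\norm{\M_{X[1\ldots n]}\y}=O(e^{-\alpha n})$ for every normal $X$ and every $\y\in V$.
\end{proposition}

\begin{proof}
Let $\rho(w)=\max\{\norm{\M_w\y}:\y\in V,\ \norm{\y}\leq1\}$ be the operator norm of $\M_w$ on $V$. By invariance of $V$,
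\begin{equation}\label{eq:submult}
\rho(ww')\leq\rho(w)\rho(w').
\end{equation}
Take a basis $\z_1,\ldots,\z_d$ of $V$, scaled so that each $\y\in V$ with $\norm{\y}\leq1$ has its coefficients in $[-1,1]$. Then $\sqrt{\rho(w)}\leq\sum_j\sqrt{\norm{\M_w\z_j}}$, so $\E_n\sqrt{\rho(w)}\to0$. Fix $N\geq1$ with
\[
\E_N\sqrt{\rho(w)}<1/2,
\]
and let $K=\max_{|w|<N}\rho(w)$.

Now let $X$ be normal, let $n\geq2N$, and put $k=n-N+1$. Consider the blocks $B_i=X[i\ldots i+N-1]$ for $1\leq i\leq k$. The blocks whose indices lie in a given class modulo $N$ tile $X[1\ldots n]$, apart from fewer than $N$ letters at each end. Apply~\eqref{eq:submult} to each of these $N$ tilings, multiply the results, and use the inequality of arithmetic and geometric means:
\[
\rho(X[1\ldots n])^N\leq K^{2N}\prod_{i=1}^k\rho(B_i)\leq K^{2N}\left(\frac1k\sum_{i=1}^k\sqrt{\rho(B_i)}\right)^{2k}.
\]
By the definition of normality, the average in parentheses tends to $\E_N\sqrt{\rho(w)}<1/2$. Hence $\rho(X[1\ldots n])\leq K^24^{-k/N}$ for all large $n$, and we can take $\alpha=(\ln4)/N$.
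\end{proof}

\section{Main result}\label{sec:main}

From now on the family $(\M_a)_{a\in\A}$ is superfair, and $\y_b=\M_b\one-\one$ for $b\in\A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\leq i\leq m$, let $D_i(w)=\norm{\e_i\M_w}=\e_i\M_w\one$. Superfairness, applied to the vector $\e_i\M_w$, says that $D_i$ is a supermartingale. The $i$-th coordinate of $\M_w\y_b$ is $D_i(wb)-D_i(w)$. So, by Lemma~\ref{lem:increments},
\[
\E_n\sqrt{\norm{\M_w\y_b}}\leq\sum_{i=1}^m\E_n\sqrt{|D_i(wb)-D_i(w)|}\longrightarrow0.
\]
In other words, $\y_b\in V$ for every letter $b$.

Let $X$ be normal, let $\vv\geq\zero$, and put $c_n=\norm{\vv\M_{X[1\ldots n]}}=\vv\M_{X[1\ldots n]}\one$. With the $\alpha$ of Proposition~\ref{prop:decay},
\[
|c_{n+1}-c_n|=\big|\vv\M_{X[1\ldots n]}\,\y_{X[n+1]}\big|\leq\norm{\vv}\max_{b\in\A}\norm{\M_{X[1\ldots n]}\y_b}=O(e^{-\alpha n}).
\]
Therefore $c_n$ has a finite limit $\ell$, and $|c_n-\ell|\leq\sum_{j\geq n}|c_{j+1}-c_j|=O(e^{-\alpha n})$.
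\end{proof}

\section{Additional remarks}

The proof of the main theorem is complete. In~\cite{BCG} it is obtained from a finer classification of the families that satisfy the irreducibility condition
\begin{center}
$(\bigstar)$\quad for all $i,j$, some word $w$ has $\M_w(i,j)>0$.
\end{center}
We now show that this classification can be deduced afterwards.

\subsection{The three cases}

As in~\cite{BCG}, consider the cone of \emph{non-betting} vectors
\[
\cS=\{\s\geq\zero:\norm{\s\M_w}=\norm{\s}\text{ for all }w\in\A^*\}.
\]
Let $W$ be the span of the columns $\M_w\y_b$, for $w\in\A^*$ and $b\in\A$. It is the smallest subspace that contains all the $\y_b$ and is invariant under all the $\M_a$, so $W\subseteq V$. For $\s\geq\zero$ we have $\s\M_w\y_b=\norm{\s\M_{wb}}-\norm{\s\M_w}$, and hence
\begin{equation}\label{eq:cone}
\cS=\{\s\geq\zero:\s\y=0\text{ for all }\y\in W\}.
\end{equation}
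If some $\M_u$ is zero, then $\cS=\{\zero\}$. So exactly one of the following holds:
\begin{itemize}
\item Case 0: some product $\M_u$ is zero.
\item Case 1: no product $\M_u$ is zero, and $\cS=\{\zero\}$.
\item Case 2: $\cS\neq\{\zero\}$.
\end{itemize}

\begin{proposition}\label{prop:cases}
Let $X$ be normal, $\vv\geq\zero$, $c_n=\norm{\vv\M_{X[1\ldots n]}}$ and $\ell=\lim c_n$.
\begin{itemize}
\item[(a)] In Case 0, $c_n$ is eventually zero.
\item[(b)] In Case 1, $\ell=0$. If all coordinates of $\vv$ are positive, then $c_n>0$ for all $n$.
\item[(c)] In Case 2, $\ell>0$ if all coordinates of $\vv$ are positive. Under $(\bigstar)$, for arbitrary $\vv\geq\zero$, either $\ell>0$ or $c_n$ is eventually zero.
\end{itemize}
\end{proposition}

\begin{proof}
Item (a) holds because $u$ occurs in $X$. For the other items, note that the matrices $\M_{X[1\ldots n]}$ are bounded, by Theorem~\ref{thm:main} applied to each $\e_i$. Let $\bL$ be an accumulation point, so that $\ell=\norm{\vv\bL}$. Proposition~\ref{prop:decay} gives $\bL\y=\zero$ for all $\y\in W$. By~\eqref{eq:cone}, every row of $\bL$ lies in $\cS$.

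(b) Here $\bL$ is zero, so $\ell=0$. A positive vector times a non-zero non-negative matrix is non-zero, which gives the second claim.

(c) Fix a non-zero $\s\in\cS$. If $\vv$ is positive, then $\vv\geq\varepsilon\s$ for some $\varepsilon>0$, so $\ell\geq\varepsilon\norm{\s}>0$.

Now assume $(\bigstar)$. Call a vector $\x\geq\zero$ \emph{settled} if $\x=\zero$ or $\x\geq\s'$ for some non-zero $\s'\in\cS$. Settled vectors remain settled under non-negative linear combinations and under multiplication by any $\M_a$. Since $\norm{\s\bL}=\norm{\s}>0$, some row $\e_j\bL$ is non-zero. Choose a prefix $p$ of $X$ with $\e_j\M_p\geq\frac12\e_j\bL$. For any non-zero $\x\geq\zero$, condition $(\bigstar)$ provides a word $t$ such that the $j$-th coordinate of $\x\M_t$ is positive, and then $\x\M_{tp}$ is settled.

We can therefore choose words $u_1,\ldots,u_m$ in turn so that $\e_i\M_{u_1\cdots u_i}$ is settled for each $i$. For $u=u_1\cdots u_m$, all rows of $\M_u$ are settled, and so is $\x\M_u$ for every $\x\geq\zero$. As $u$ occurs in $X$, some $\vv\M_{X[1\ldots n]}$ is settled. Either it is zero, or it dominates a non-zero $\s'\in\cS$, and then $\ell\geq\norm{\s'}>0$.
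\end{proof}

Under $(\bigstar)$, these are the three behaviours found in~\cite[Section 3.3]{BCG}. They are mutually exclusive, so our cases coincide with the ones defined there.

\subsection{Deciding which case holds}

Suppose the entries are algebraic, each given by the coefficients of an integer polynomial and a rational interval isolating one of its roots. The procedure of~\cite{BCG} determines the case in exponential space, and that paper leaves open whether polynomial space is enough.

\begin{theorem}\label{thm:pspace}
The case of a superfair family with algebraic entries can be determined in polynomial space. Recognizing Case 0 is \PSPACE{}-hard, even for three rational matrices satisfying $(\bigstar)$.
\end{theorem}

\begin{proof}
To recognize Case 0, guess $u$ one letter at a time, storing only the positions of the non-zero entries of the current product. Nondeterministic polynomial space equals \PSPACE{} by Savitch's theorem~\cite{Savitch}.

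Case 2 holds if and only if there are a row $\s$, columns $\z_a$ and matrices $\bB,\bC_a$ with
\[
\s\geq\zero,\qquad\s\one=1,\qquad\s\bB=\zero,\qquad\M_a\bB=\bB\bC_a,\qquad\y_a=\bB\z_a\qquad(a\in\A).
\]
Indeed, the last two conditions force the column space of $\bB$ to contain $W$, and they can be met when it equals $W$, so~\eqref{eq:cone} applies. This is an existential sentence of polynomial size over the reals, and such sentences are decidable in polynomial space by Canny's theorem~\cite{Canny}.

For hardness, we use the following result of Kao, Rampersad and Shallit~\cite{KRS}: it is \PSPACE{}-complete to decide whether a nondeterministic automaton over $\{0,1\}$, all of whose states are both initial and final, rejects some word. Let $\bN_0,\bN_1$ be the $0/1$ transition matrices of such an automaton with $m$ states, so that $w$ is rejected exactly when $\bN_w$ is zero. Put $\bN_2=\one\one^{\top}$ and $\M_a=\bN_a/m$. All row sums are at most $1$, so the family is superfair, and $\M_2$ ensures $(\bigstar)$. For binary words $w_0,\ldots,w_k$ we have $\one^\top\bN_{w_02w_12\cdots2w_k}\one=\prod_i\one^\top\bN_{w_i}\one$. Thus Case 0 holds exactly when some binary word is rejected.
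\end{proof}

\section{Conclusion and open questions}

The convergence theorem of Bienvenu, Cifuentes and Gimbert follows from two facts. The increments of a non-negative supermartingale tend to zero in the mean of order $1/2$ (Lemma~\ref{lem:increments}), and in finite dimension such decay is exponential along every normal sequence (Proposition~\ref{prop:decay}). The three behaviours are consequences of this argument (Proposition~\ref{prop:cases}), and they can be told apart in polynomial space (Theorem~\ref{thm:pspace}).

Two quantitative questions remain. Our proof gives no bound on the block length $N$, and it would be interesting to know how small the best exponent $\alpha$ can be for rational matrices of a given dimension and bit size. Also, Theorem~\ref{thm:pspace} avoids pseudo-mixing words, so it does not address the question, raised in~\cite{BCG}, of whether they can be chosen of polynomial length.

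\end{document}
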